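\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{T_{\rm mix}}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title[Upper triangular matrix walk]{Upper triangular matrix walk: The equilibration time of the full matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the walk on $n\times n$ uni-upper triangular matrices over a fixed prime field in which each row receives, at rate one, a random multiple of the next. Peres and Sly proved that it mixes in time of order $n$. Ganguly and Martinelli located the cutoff for finitely many columns and left the full matrix open. We show that the full matrix equilibrates in entropy at time $n/(2j)$, where $j$ is the growth rate of the rank of a corner block. Before this time one block has a rank deficiency of order $n$. After it the relative entropy is $o(n^2)$ and the walk is within rank $o(n)$ of a uniform matrix. Once the triangular part of a random matrix of rank $o(n)$ is added, there is total variation cutoff at $n/(2j)$. Without this perturbation we determine the total variation mixing time up to a factor two. The main tool is a censoring inequality for the entropy of the walk.
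\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $q$ and consider the group of $n\times n$ upper triangular matrices over $\F=\F_q$ with unit diagonal. In the \emph{upper triangular matrix walk} every row but the last receives, at rate one, a uniformly chosen multiple of the row beneath it. For $q=2$, Stong \cite{Stong} showed that the spectral gap stays away from zero. Coppersmith and Pak \cite{CP} found the order of the mixing time when $q$ is large compared with $n$, and Peres and Sly \cite{PS} proved that it is $\Theta(n)$ for fixed $q$. A variant over $\Z/m\Z$ is studied in \cite{NS}. The recent cutoff criterion of Hermon, Huang and Salez \cite{HHS} for nilpotent groups assumes a degree condition which fails here.

A single column evolves as the East process, which has cutoff at $n/v_*$, where $v_*$ is the speed of its front \cite{GLM}. Ganguly and Martinelli \cite{GM} proved, for $q=2$, that finitely many columns have cutoff at the same time. They also simulated the rank of an off-diagonal block and found it far from full well after $n/v_*$. So ranks appear to be slower than columns, and one may ask whether some other feature of the matrix is slower still.

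We prove that at the scale of the whole matrix nothing is slower. If $j$ is the rate at which the rank of a corner block grows, then the corner block of side $n/2$ needs time $n/(2j)$ to fill up. At that same time the matrix has all but $o(n^2)$ of its equilibrium entropy. The exposure method of \cite{PS}, pushed as in Lemma \ref{lem:cols} below, needs twice as long.

The proof rests on a censoring inequality: suppressing the updates on finitely many macroscopic space-time segments cannot raise the entropy by more than $o(n^2)$. The censoring inequality of Peres and Winkler \cite{PW} requires a monotone system, and such inequalities can fail otherwise \cite{Hol,BAC}. Ours comes from linear algebra and information theory.

\section{Setup, motivations and main results}
\subsection{Setting and notation}
We reverse the order of the indices, so that all matrices are lower triangular and information flows to the right. Logarithms, the entropy $H$ and the mutual information $I$ are in base $q$. We write $[n]=\{1,\dots,n\}$, and $e_x$ for the basis vectors. The constant $C$ may change from line to line.

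\subsubsection{The Markov chain}
Edge $x$ of $\Z$ joins the sites $x$ and $x+1$ and carries a rate one Poisson clock. A ring $g$ at time $\tau_g$ has an independent uniform \emph{coin} $\xi_g\in\F$. It applies the \emph{gate} which adds $\xi_g$ times coordinate $x$ to coordinate $x+1$. Let $\Phi(s,t)$ be the ordered product of the gates in $(s,t]$. The restriction $M_n(t)$ of $\Phi(0,t)$ to $[n]\times[n]$ is the matrix walk started at the identity. Its relative entropy with respect to the uniform measure $\pi$ is
\[
D_n(t)=\tbinom n2-H(M_n(t)),
\]
a non-increasing function of $t$.

Let $r_t(x,y)$ be the rank of the submatrix of $\Phi(0,t)$ with columns $\le x$ and rows $>y$. By Lemma \ref{lem:lln} the following limit exists in probability and lies in $(0,1]$:
\[
j=j(q)=\lim_{t\to\infty}\frac{r_t(0,0)}t .\qquad\text{We set}\qquad \theta_*=\frac1{2j}.
\]

\subsection{Mixing time and open problems}
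Let $\tmix(n,\eps)$ be the first time at which $d_{TV}(M_n(t),\pi)\le\eps$. The general upper bound is the following.
\begin{theorem}[\cite{PS}]\label{thm:PS}
There is $C$ such that $d_{TV}(M_n(Cn\ln q),\pi)\to0$.
\end{theorem}
In \cite{GM} it is asked whether the full matrix mixes at the one-column time $n/v_*$, and whether it has cutoff. Behind both questions lies the problem of finding the time at which the full matrix equilibrates.

\subsection{Main results}
\begin{maintheorem}\label{thm:main}
Let $q$ be any prime and $\theta>0$.
\begin{enumerate}[(i)]
\item If $\theta<\theta_*$, then $d_{TV}(M_n(\theta n),\pi)\to1$ and $\liminf_n D_n(\theta n)/n^2\ge(\frac12-j\theta)^2$.
\item If $\theta\ge\theta_*$, then $D_n(\theta n)=o(n^2)$.
\end{enumerate}
\end{maintheorem}

Let $\Xi_k$ be the strictly lower triangular part of $VU$, where $V$ and $U$ are independent uniform matrices of sizes $n\times k$ and $k\times n$, independent of the walk.

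\begin{maintheorem}\label{thm:cut}\
\begin{enumerate}[(a)]
\item If $\theta>\theta_*$, then $M_n(\theta n)$ can be coupled with $M^*\sim\pi$ so that $\E\rk(M_n(\theta n)-M^*)=o(n)$. If $\theta<\theta_*$, it cannot.
\item There is a sequence $k_n=o(n)$ such that $d_{TV}(M_n(\theta n)+\Xi_{k_n},\pi)$ tends to $1$ for $\theta<\theta_*$ and to $0$ for $\theta>\theta_*$.
\item For every $\eps\in(0,1)$, $(\theta_*-o(1))n\le\tmix(n,\eps)\le(2\theta_*+o(1))n$.
\end{enumerate}
\end{maintheorem}

A \emph{wall} consists of an edge $\lfloor xn\rfloor$ and a time interval $(sn,s'n]$, with $x,s,s'$ independent of $n$. For a finite family $\Gamma$ of walls, $\Phi^\Gamma$ is the product of the gates which are not on a wall. Fix $\theta$ and let $M^\Gamma$ be the restriction of $\Phi^\Gamma(0,\theta n)$ to $[n]\times[n]$.

\begin{maintheorem}[Censoring]\label{thm:cens}
Let $\Psi(M)$ be either $H(M)$, or $n$ times the expected rank of a prescribed submatrix of $M$. If $\Gamma\subset\Gamma'$, then
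\[
\Psi(M^\Gamma)\ge\Psi(M^{\Gamma'})-o(n^2).
\]
\end{maintheorem}

\begin{remark}
We expect (b) to hold with $k_n=0$, but we do not prove this. A relative entropy of size $o(n^2)$ still leaves room for a few exact constraints on the entries. Nor do we compute $j$, which like $v_*$ is defined by a limit. By (c), the first question of \cite{GM} can have a positive answer only if $v_*\le 2j$.
\end{remark}

\begin{remark}
The formula has a solvable analogue. The oriented swap process on $n$ sites ends at time $2n$ \cite{AHR}, and the maximal current of the underlying exclusion process is $1/4$. In the language of random circuits, $j$ is an entanglement velocity \cite{NRVH}.
\end{remark}

\section{Main ideas and organization of the article}
Expose the edges from left to right, as in \cite{PS}. By time $t$ each edge can supply about $jt$ uniform digits to the next row. At time $\theta_*n$ the total supply is $n^2/2$, exactly what is needed. However, the short rows have a surplus and the long rows a shortage. We must show that none of the surplus is lost.

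We do this for a censored walk. Walls moving at speed just below $2j$ cut space-time into diamonds. Each diamond carries the left half of its input almost bijectively to the right half of its output. A brickwork of such blocks is rigid enough that the final matrix determines the surplus.

To compare with the true walk we take the walls away. The strip behind a wall can be emptied at little cost. If we then open a few well separated windows in the wall, the vectors which enter the strip form an almost uniform block triangular matrix. Such a generic perturbation cannot lower the entropy appreciably, whatever the rest of the system does. Repeating this on smaller and smaller scales removes the wall.

Section \ref{sec:pre} contains the tools and Section \ref{sec:cens} proves Theorem \ref{thm:cens}. Section \ref{sec:dia} treats the diamonds and proves Theorem \ref{thm:main}. Theorem \ref{thm:cut} is proved in Section \ref{sec:cut}.

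\section{Preliminary results}\label{sec:pre}
A length is \emph{macroscopic} if it is a fixed positive multiple of $n$. We omit integer parts. We always let $n\to\infty$ before varying any other parameter, and ``w.h.p.'' refers to this limit.

\subsection{Graphical construction and growth of ranks}
We use three elementary facts throughout.

First, the distance reached from a given site in time $T$ is at most a Poisson$(T)$ variable. So w.h.p.\ nothing starting from $O(n)$ given sites travels further than $2T$ in a macroscopic time $T$. This remains true after removing gates, and for the inverse product.

Second, for random $n\times n$ matrices,
\begin{equation}\label{eq:lip}
|H(M)-H(M')|\le H(M-M')\le 2n\,\E\rk(M-M')+\log(n+1).
\end{equation}
In particular, changes on an event of probability $o(1)$ affect entropies by $o(n^2)$.

Third, each term of the expanded product uses a given edge at most once. Hence, if $\Phi'$ is obtained by removing some gates $g$ from edge $x$,
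\begin{equation}\label{eq:lin}
\Phi(s,t)=\Phi'(s,t)+\sum_g\xi_g\,\bigl(\Phi(\tau_g,t)e_{x+1}\bigr)\bigl(e_x^\top\Phi(s,\tau_g)\bigr).
\end{equation}
The column factors depend only on edges $>x$, and the row factors only on edges $<x$.

\begin{lemma}\label{lem:lln}
For every real $\alpha$, $r_t(0,\alpha t)/t$ converges in probability to a constant. Moreover $0<j\le1$.
\end{lemma}
\begin{proof}
Splitting the intermediate index at $y$ gives $r_{s+t}(x,z)\le r_s(x,y)+r'_t(y,z)$, where $r'$ refers to $\Phi(s,s+t)$. Kingman's subadditive theorem gives the limit for rational $\alpha$ along an arithmetic progression of times. This suffices, because $r_t(x,y)$ is $1$-Lipschitz in $x$ and $y$, and changes with $t$ only at rings of edge $y$, by at most one. The last property also gives $j\le1$. If $j$ were zero, the corner block of side $n/2$ of $M_n(Cn)$ would have rank $o(n)$ for every $C$, contradicting Theorem \ref{thm:PS}.
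\end{proof}

\subsection{Exposing one edge at a time}
The next two lemmas are versions of the argument of \cite{PS}.

\begin{lemma}\label{lem:rows}
Consider a finite sequence of gates whose coins are independent and uniform given the positions of the gates. Let the $i$-th column of $Y$ be obtained by inserting $e_{x_i}$ at some point of the sequence and applying the remaining gates. Let $\rho(y)$ be the rank of the submatrix of $Y$ with rows $\ge y$ and columns $\{i:x_i<y\}$. Then, for every $W$, the rows $\le W$ of $Y$ have entropy at least $\sum_{y\le W}\E\rho(y)$.
\end{lemma}
\begin{proof}
Condition on the positions of the gates and on the coins of the edges $<y-1$. This determines the rows $<y$. Restrict to the columns with $x_i<y$. Row $y$ equals $\sum_g\xi_gT_g$, where $g$ runs over the gates of edge $y-1$ and $T_g$ is the value of row $y-1$ when $g$ acts. So it is uniform on
\begin{equation}\label{eq:Z}
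Z_y=\operatorname{span}\{T_g\}.
\end{equation}
All rows $\ge y$ lie in $Z_y$, hence $\dim Z_y\ge\rho(y)$. The chain rule finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cols}
Let $k\le y$. The probability that $r_t(k,y)\ge k+b$ and that the columns $1,\dots,k$ of $\Phi(0,t)$, restricted to the rows $>y$, are dependent is at most $kq^{-b}$. Consequently, for fixed $\eps>0$, $d_{TV}(M_k(t),\pi)\to0$ if $t\to\infty$ and $k\le(j-\eps)t$.
\end{lemma}
\begin{proof}
Keep only the rows $>y$ and expose the edges from right to left. By \eqref{eq:lin}, column $x$ is uniform on a subspace which contains all columns $\le x$. Together with the columns $x+1,\dots,k$, this subspace spans at least $r_t(k,y)$ dimensions. If it spans at least $k+b$, then column $x$ lies in the span of those columns with probability at most $q^{-b}$.

For the consequence take $y=k$. W.h.p.\ the restricted columns are independent. Then all the spaces \eqref{eq:Z} of $M_k(t)$ are full, and we can couple with $\pi$ row by row.
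\end{proof}

\subsection{A transport inequality for the rank metric}
Let $\nu\le q^{b-W}$ be a measure on $\F^W$ of mass $|\nu|\le1$. Let $U$ be a uniform $W\times2b$ matrix, and $\lambda_U$ the uniform law on its image. A non-trivial character survives convolution with $\lambda_U$ with probability $q^{-2b}$. So Cauchy--Schwarz and Parseval give a form of the leftover hash lemma \cite{ILL}:
\begin{equation}\label{eq:hash}
\E\,\bigl\|\nu*\lambda_U-|\nu|\,{\rm unif}\bigr\|_1\le q^{-b/2}.
\end{equation}
We combine this with a sequential coupling in the style of Marton \cite{Mar}.

\begin{lemma}\label{lem:T}
Let $X$ be a random $W\times k$ matrix and $\Delta=kW-H(X)$. Then $X$ can be coupled with a uniform matrix $X^*$ so that $\E\rk(X-X^*)\le C\sqrt{\Delta+k}$, with $C$ universal.
\end{lemma}
\begin{proof}
Put $b=\lceil\sqrt{\Delta+k}\rceil$ and $X'=X+UV$, with $U$ as above and $V$ uniform, both independent of $X$. Let $\nu_i$ be the law of column $i$ of $X$ given the previous columns, and $\delta_i=W-H(\nu_i)$. Then $\sum_i\E\delta_i=\Delta$.

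Under $\nu_i$, the function $\log(q^W\nu_i)$ has mean $\delta_i$ and its negative part has mean at most one. So the set $\{\nu_i>q^{b-W}\}$ has mass at most $(\delta_i+1)/b$. Apply \eqref{eq:hash} to the rest of $\nu_i$. Column after column, we can then draw $X_i^*$ uniformly given $U$ and the past, with $X_i^*\ne X_i'$ having probability at most $(\E\delta_i+1)/b+q^{-b/2}$. Hence
\[
\E\rk(X-X^*)\le 2b+(\Delta+k)/b+kq^{-b/2}.\qedhere
\]
\end{proof}

\subsection{Generic perturbations do not lower the entropy}
Let $M_0,A,B$ be random matrices of sizes $n\times n$, $n\times W$ and $W'\times n$, with an arbitrary joint law. For a $W\times W'$ matrix $X$ put
\[
M_X=M_0+AXB,\qquad \varphi(X)=H(M_X).
\]
Then $|\varphi(X)-\varphi(X')|\le2n\rk(X-X')$. Let $E_1,\dots,E_R$ be independent subspaces of column vectors in $\F^W$. Let $F_1,\dots,F_R$ be independent subspaces of row vectors in $\F^{W'}$, each of dimension at most $k$. Set
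\[
\cN=\bigoplus_{i<l}E_i\otimes F_l,\qquad\cT=\bigoplus_{i\le l}E_i\otimes F_l .
\]

\begin{lemma}\label{lem:gen}
If $D,D'\in\cT$ and $X$ is uniform on $\cN$, then
\[
\E\varphi(D+X)\ge\varphi(D')-(2k+C_R\sqrt k)\,n,
\]
where $C_R$ depends only on $R$. The same holds if $\varphi(X)$ is $n$ times the expected rank of a prescribed submatrix of $M_X$.
\end{lemma}
\begin{proof}
For a deterministic $M$ and a uniform $n\times n$ matrix $Z$ we have $H(MZ)=n\rk M$. So the second statement follows from the first by conditioning on $M_0,A,B$.

We use the pinning method \cite{Mon,CKPZ}. Write $E_{\le i}=E_1+\dots+E_i$ and $F_{>i}=F_{i+1}+\dots+F_R$. A \emph{probe} of type $E$ is $A\alpha$ with $\alpha$ uniform in $E$. A probe of type $F$ is $\beta B$ with $\beta$ uniform in $F$. A \emph{round} consists of one independent probe of each type $E_{\le i}$ and $F_{>i}$, $0\le i\le R$. Let $J=\lceil\sqrt k\rceil$, and let $Q$ consist of a uniformly chosen number, between $0$ and $J-1$, of independent rounds.

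Below $X$ is random and independent of $(M_0,A,B)$ and of the rounds. All entropies are conditional on $X$, on all coefficient vectors and on the number of rounds. Put
\[
\psi(X)=H(M_X,Q),\qquad u_X(E)=H(\text{a fresh probe of type }E\mid M_X,Q),
\]
and define $u_X(F)$ likewise. Then $0\le\psi(X)-\E\varphi(X)\le(2R+2)Jn$. If $Q'$ is the next round and $Z$ does not involve the coefficients of the rounds, the chain rule gives
\begin{equation}\label{eq:pin}
I(Z;Q'\mid M_X,Q)\le H(Z)/J .
\end{equation}

\emph{One step.} Take types $E^-\subset E^+$ and $F^-\subset F^+$, and fixed vectors $e\in E^+$, $f\in F^+$. Let $X'=X+(e+\alpha)(f+\beta)$ with fresh uniform $\alpha\in E^-$, $\beta\in F^-$. Let $P=(A(e+\alpha),(f+\beta)B)$. The pairs $(M_X,P)$ and $(M_{X'},P)$ determine each other. Therefore
\[
\psi(X')-\psi(X)=H(P\mid M_X,Q)-H(P\mid M_{X'},Q),
\]
and \eqref{eq:pin} with $Z=P$ shows that $|u_{X'}-u_X|\le2n/J$ for every type.

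For the first term, condition further on $(Ae,fB)$. Use \eqref{eq:pin} once with $Z=(Ae,fB)$ and once with $Z=A\alpha$. This gives
\[
H(P\mid M_X,Q)\ge u_X(E^-)+u_X(F^-)-3n/J .
\]
For the second, let $a'=A(e+\alpha)$ and let $a$ be the probe of type $E^+$ in $Q'$. Then $a+a'$ is again a fresh probe of type $E^+$, with a coefficient independent of $X'$. Hence
\[
H(a'\mid M_{X'},Q)\le H(a+a'\mid M_{X'},Q,a)+n/J\le u_{X'}(E^+)+n/J .
\]
The same argument applies to $(f+\beta)B$. Altogether
\begin{equation}\label{eq:step}
\psi(X')-\psi(X)\ge-\bigl[u_X(E^+)-u_X(E^-)\bigr]-\bigl[u_X(F^+)-u_X(F^-)\bigr]-9n/J .
\end{equation}

\emph{From $D'$ to $D'+\cN$.} Start at $X=D'$. For each $i$ make $2Rk$ steps with $E^\pm=E_{\le i}$, $F^\pm=F_{>i}$ and $e=f=0$. Each costs at most $9n/J$. When the vectors $\beta$ span $F_{>i}$, these steps add a uniform element of $E_{\le i}\otimes F_{>i}$. So the resulting law is within $Rq^{-Rk}$ of the uniform law on $D'+\cN$. This error is harmless, since $\varphi$ varies by at most $2Rkn$ on $\cT$.

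\emph{Changing the diagonal.} Write each diagonal block of $D-D'$ as a sum of $k$ terms $ef$ with $e\in E_i$, $f\in F_i$. For such a term make a step with
\[
E^-=E_{\le i-1},\quad E^+=E_{\le i},\quad F^-=F_{>i},\quad F^+=F_{>i-1}.
\]
Since $\alpha f+e\beta+\alpha\beta\in\cN$, this shifts the uniform law on a coset of $\cN$ by $ef$. Arrange the steps in $k$ sweeps $i=1,\dots,R$. During a sweep $u_X$ changes by at most $2Rn/J$. Up to this error the brackets in \eqref{eq:step} telescope to $u_X(E_{\le R})+u_X(F_{>0})\le2n$. So a sweep costs at most $2n+C_Rn/J$. Adding up all the costs proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:cens}}\label{sec:cens}
\begin{proposition}\label{prop:stage}
For every $\eta>0$ there is $\eps_0>0$ with the following property. Let $\Gamma$ be a finite family of walls and $w$ a wall of duration $\lambda n$ disjoint from them. Then $w$ contains a finite union $w'$ of walls, of total duration $(1-\eps_0)\lambda n$, such that
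\[
\Psi(M^{\Gamma\cup w'})\ge\Psi(M^{\Gamma\cup w})-\eta\eps_0\lambda n^2-o(n^2).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cens}]
It suffices to remove one wall $w$ disjoint from the others. Apply the proposition to $w$, then to each piece of $w'$, and so on, $s$ times in all. The total loss is at most $\eta\lambda n^2+o(n^2)$. The pieces that remain carry on average $(1-\eps_0)^s\lambda n$ gates, each of which changes the matrix by rank at most one. By \eqref{eq:lip}, restoring them costs at most $2(1-\eps_0)^s\lambda n^2+o(n^2)$. Let $s\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stage}]
Relabel the sites so that $w$ is on edge $0$. Let $K=\lceil10/j\rceil$ and $R=R_0^4$, where $R_0$ will depend only on $\eta$. Divide $w$ into $P$ periods of duration $K^Rm$, which defines the macroscopic length $m$. Put $T_i=K^im$. In a period ending at time $t$, open the $R$ \emph{windows} $(t-T_i,\,t-T_i+m]$, $1\le i\le R$. Let $w'$ be what remains of $w$, so that $\eps_0=R/K^R$.

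Set $y_0=0$, $y_i=2T_i$ and $W=y_R$. We take $P$ so large that no wall lies on the edges $1,\dots,W$. We condition on the ring times on $w$, which can only lower the entropy of $M^{\Gamma\cup w'}$. We may assume that each window has at most $2m$ rings.

\emph{The vectors created in one period.} Let $Y_i$ have the columns $\Phi(\tau_g,t)e_1$, for $g$ in window $i$, and let $Y=[Y_1,\dots,Y_R]$. Call $(y_{i-1},y_i]$ \emph{zone} $i$, and let $D_i$ consist of the rows of $Y_i$ in zone $i$. We claim that w.h.p.
\begin{equation}\label{eq:good}
Y_i\text{ vanishes beyond }y_i\quad\text{and}\quad\ker D_i=\ker Y_i,\qquad 1\le i\le R .
\end{equation}
The first part is the bound on the speed, and it implies the second for $i=1$. At the end of window $i$ the columns are supported in $[1,2m]$. For $i\ge2$,
\[
r_{T_i-m}(2m,y_{i-1})\ge j(T_i-m)-2T_{i-1}-o(n)\ge3m .
\]
By Lemma \ref{lem:cols}, the rest of the period maps $\F^{[1,2m]}$ injectively to the rows $>y_{i-1}$. This proves the claim. We keep only the first $W$ rows of $Y$, and we set $Y=0$ when the speed bounds or \eqref{eq:good} fail. Then $Y$ depends only on the edges $1,\dots,W$ during the period.

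Let $E_i$ be the coordinate space of zone $i$ and $F_i$ the row space of $D_i$. By \eqref{eq:good}, $Y\in D+\cN$, where $D=\bigoplus_iD_i$ and $\cN=\bigoplus_{i<l}E_i\otimes F_l$ is a function of $D$. Let $\rho_i(y)$ be the rank of the rows $\ge y$ of $D_i$, and put $\Sigma=\E\sum_i\sum_{y\in\text{zone }i}\rho_i(y)$.

For $y$ in zone $i$, the rows $\ge y$ of $Y$ have rank at least $\rho_i(y)+\sum_{l>i}\dim F_l$. So Lemma \ref{lem:rows} gives
\[
H(Y)\ge\Sigma+\E\dim\cN-o(n^2).
\]
On the other hand, $D_i$ is specified by three things: the function $\rho_i$, a basis adapted to the nested spans of its rows $\ge y$, and the coordinates of each row $y$ in that basis. They take $O(n)$, at most $(2m)^2$, and $\sum_y\rho_i(y)$ digits. So $H(D)\le\Sigma+4Rm^2+o(n^2)$, and
\begin{equation}\label{eq:def}
\E\dim\cN-H(Y\mid D)\le4Rm^2+o(n^2).
\end{equation}

Now merge the indices into $R_0$ consecutive groups of size $R_0^3$. Let $\cN_0\subset\cN$ be the strictly triangular space of this coarser decomposition. Given all the other blocks of $Y$, its $\cN_0$-component has mean entropy deficit at most \eqref{eq:def}. Write this component in bases of the $F_i$ and complete it to a rectangle with independent uniform entries. Apply Lemma \ref{lem:T} conditionally, and truncate back to $\cN_0$. The truncation multiplies ranks by at most $R_0$. We obtain $Y^*$, conditionally uniform on $Y+\cN_0$, with
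\[
\E\rk(Y-Y^*)\le CR_0\sqrt R\,m+o(n)=CR_0^3m+o(n).
\]
Apply Lemma \ref{lem:gen} to $Y^*$, with $R_0$ groups, $k=2R_0^3m$ and $D'=0$. For every $\varphi$ as in that lemma we get
\begin{equation}\label{eq:period}
\E\varphi(Y)\ge\varphi(0)-CR_0^3mn-o(n^2),
\end{equation}
with $C$ universal.

\emph{Adding the periods.} Define $M_0$ like $M^{\Gamma\cup w}$, except that the coordinates $1,\dots,W$ are set to zero at the moment $w$ begins. Then $\rk(M_0-M^{\Gamma\cup w})\le W$. These coordinates stay zero while $w$ lasts. So $M_0$ does not depend on what happens on the edges $0,\dots,W$ during that time.

Let period $p$ end at $t_p$ and have the matrix $Y^{(p)}$. Let $A_p$ consist of the columns $1,\dots,W$ of $\Phi^\Gamma(t_p,\theta n)$. Let $B_p$ have the rows $\xi_ge_0^\top\Phi^\Gamma(0,\tau_g)$, for $g$ in the windows of period $p$. Restricting to the $n$ original sites, put
\[
M^{(p)}=M_0+\sum_{p'\ge p}A_{p'}Y^{(p')}B_{p'} .
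\]
By \eqref{eq:lin}, w.h.p.\ $M^{\Gamma\cup w'}-M^{(1)}=M^{\Gamma\cup w}-M_0$. The triple $(M^{(p+1)},A_p,B_p)$ does not involve the edges $1,\dots,W$ during period $p$, so it is independent of $Y^{(p)}$. Condition on $Y^{(p)}$ and apply \eqref{eq:period}:
\[
\Psi(M^{(p)})\ge\Psi(M^{(p+1)})-CR_0^3mn-o(n^2).
\]
Sum over $p$ and use \eqref{eq:lip} at both ends. Since $PRm=\eps_0\lambda n$ and $W=2\lambda n/P$, the total loss is at most
\[
(C\eps_0/R_0+8/P)\lambda n^2+o(n^2).
\]
It remains to choose $R_0$, and then $P$, large.
\end{proof}

\section{Diamonds and the proof of Theorem \ref{thm:main}}\label{sec:dia}
\subsection{Diamonds}
Fix $u\in(0,2j)$, an even integer $N$ and a large integer $S$. Put
\[
L=n/N,\qquad\ell=L/S,\qquad\tau=\ell/u,\qquad T=S\tau .
\]
\emph{Cell} $a$ is the interval $((a-1)L,aL]$. For $a+b$ even, the \emph{diamond} $(a,b)$ consists of $2S$ consecutive \emph{slabs} of duration $\tau$, starting at time $(b-1)T$. In slab $i$, $0\le i<2S$, it occupies the \emph{active interval}
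\[
aL+(-h_i,h_i],\qquad h_i=L-|i+\tfrac12-S|\,\ell .
\]
At each time the active intervals tile $\Z$. Let $\Gamma$ consist of the walls separating them. Only a bounded number of these walls matter below.

The product $G$ of the gates inside a diamond acts on the cells $a$ and $a+1$. Let $G^{21}$ be its $L\times L$ block from cell $a$ to cell $a+1$. The next result says that $G$ is almost a linear analogue of a dual unitary gate \cite{BKP}.

\begin{proposition}\label{prop:dia}
$\E\rk G^{21}\ge(1-C/\sqrt S)L-o(n)$, where $C$ depends only on $u$ and $q$.
\end{proposition}

We first deduce the main theorem.

\subsection{Proof of Theorem \ref{thm:main}}
(i) The corner block of side $n/2$ has rank at most $r_{\theta n}(n/2,n/2)=j\theta n+o(n)$ w.h.p. Under $\pi$, it has rank at most $r$ with probability at most $q^{-(n/2-r)^2+O(n)}$. Both claims follow.

(ii) Let $\Lambda_b$ be the product of the diamonds $(a,b)$ over $a$. We call it \emph{layer} $b$. While a diamond grows, each of its slabs is disjoint in space from the simultaneous and later slabs of its shrinking neighbours. So these slabs commute, and
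\[
\Phi^\Gamma(0,(N+1)T)=\Lambda^+\Lambda_N\cdots\Lambda_1\Lambda^-,
\]
where $\Lambda^\pm$ are independent half layers. Let $M$ be the restriction of $\Lambda_N\cdots\Lambda_1$ to $[n]\times[n]$. By Theorem \ref{thm:cens}, and by conditioning on $\Lambda^\pm$,
\begin{equation}\label{eq:compare}
H\bigl(M_n((N+1)T)\bigr)\ge H(M)-o(n^2).
\end{equation}
Let $\Delta$ be the sum of the coranks of the blocks $G^{21}$ over $0\le a\le2N$ and $1\le b\le N$. For $b=2,4,\dots,N-2$, let $Y_b$ consist of the columns of $\Lambda_N\cdots\Lambda_{b+1}$ in cell $1$, restricted to the rows $[n]$. Let $Y=(Y_b)_b$. These columns record the surplus of the short rows.

\emph{The joint entropy.} Consider the columns started in an odd cell $a$ before layer $1$, or in cell $1$ after an even layer $b$. Their support advances by one cell per layer. It ends in cell $a+N$, respectively $N-b+1$, and the block there is a product of blocks $G^{21}$. Different groups of columns use different diamonds.

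Let $y$ lie in a cell $c\ge2$. Every odd cell strictly between $c$ and $c+N$ is the end of a group started to the left of $y$. By block triangularity, $\rho(y)\ge(N/2-1)L-\Delta$ in Lemma \ref{lem:rows}. Hence
\begin{equation}\label{eq:joint}
H(M,Y)\ge(n-L)(n/2-L-\E\Delta).
\end{equation}

\emph{$M$ almost determines $Y$.} The columns of $M^{-1}Y_b$ are the first $L$ columns of $(\Lambda_b\cdots\Lambda_1)^{-1}$. So they lie in the following space, which is a function of $M$:
\[
V_b=\{v\in\F^n:\ v\text{ is supported on cells}\le b+1,\ \ Mv\text{ on cells}\le N-b+1\}.
\]
We claim that $\dim V_b\le4L+\Delta$. For $v\in V_b$ let $v_i\in\F^n$ be its image after $i$ layers. It is supported on the cells up to $\min(b+1+i,\,2N-b+1-i)$. So it vanishes on cell $N$ unless $|i-(N-b)|\le1$. Impose the $3L$ conditions that it always vanishes there. Impose at most $\Delta$ further conditions, so that the left input of every diamond lies in a fixed complement of $\ker G^{21}$.

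Suppose that $v\ne0$ satisfies these conditions, and let $c$ be the last cell on which $v_b\neq0$. If $c$ is the left cell of a diamond of layer $b+1$, the last non-zero cell advances by one in every later layer. Then $c+N-b\le N-b+1$. Otherwise $c$ is the left cell of a diamond of layer $b$, and the same happens backwards in time. Then $c+b\le b+1$. In both cases $c=1$, which leaves at most $L$ dimensions and proves the claim.

As $Y$ has fewer than $n/2$ columns, $H(Y\mid M)\le\frac n2(4L+\E\Delta)$. With \eqref{eq:joint} and Proposition \ref{prop:dia},
\[
H(M)\ge\frac{n^2}2-4nL-2n\,\E\Delta\ge n^2\Bigl(\frac12-\frac4N-\frac{CN}{\sqrt S}-o(1)\Bigr).
\]
Let $\theta>\theta_*$ and choose $u\in(1/\theta,2j)$. For large $N$ we have $(N+1)T=(1+1/N)n/u\le\theta n$. Letting $S\to\infty$ and then $N\to\infty$ in \eqref{eq:compare} gives $D_n(\theta n)=o(n^2)$. For $\theta=\theta_*$, use $D_n(t)\le D_{(1-\eps)n}(t)+\eps n^2$.\qed

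\subsection{Diamonds: proofs}
\begin{proof}[Proof of Proposition \ref{prop:dia}]
Centre the diamond at the origin and restrict to the sites $\Omega=(-L,L]$. During $(-T,T]$ its neighbours never act across edge $0$. So $G^{21}$ has the same rank as the corner block of $\Phi^\Gamma(-T,T)$, and Theorem \ref{thm:cens} allows us to add walls inside the diamond.

\emph{Reduction to a flow problem.} Split every slab into a \emph{main stage} of duration $\tau'=\ell/(2j)<\tau$, followed by two \emph{mixing stages} of equal duration. Choose a macroscopic divisor $\beta$ of $\ell/2$ with $\beta<j(\tau-\tau')/8$, in such a way that $\beta/\tau$ does not depend on $S$. Inside the active interval, add walls at the even multiples of $\beta$ in the first mixing stage and at the odd multiples in the second.

These walls cut each mixing stage into blocks. By Lemma \ref{lem:cols}, we may treat the blocks as independent uniform unitriangular matrices. Apply the rank version of Lemma \ref{lem:gen} to one block at a time, conditionally on everything else, with $R$ arbitrarily large and the groups in reverse order. At a cost $o(n)$ in expected rank, every block can then be replaced by any lower triangular matrix, chosen as a function of the main stages.

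Call $I,I'\subset\Omega$ \emph{linked} in a main stage if its minor with columns $I$ and rows $I'$ is non-zero. Call them linked in a mixing stage if some bijection $I\to I'$ moves each active site weakly to the right within its block. All stages act as the identity on inactive sites. Suppose that $I_0,\dots,I_{6S}$ are successively linked, with $I_0$ in the left cell and $I_{6S}$ in the right cell. Replace the mixing blocks by the matrices of the bijections, extended by zero. The resulting $G^{21}$ has rank at least $|I_0|$.

Let $\lambda_k(\Sigma,\Sigma')$ be the largest size of a linked pair $I\subset\Sigma$, $I'\subset\Sigma'$ in stage $k$. Non-zero minors and bipartite matchings both define linking systems. Schrijver's formula for a product of linking systems \cite{Sch} says that the largest possible $|I_0|$ is
\begin{equation}\label{eq:mincut}
\min\ \sum_{k=1}^{6S}\lambda_k(\Sigma_{k-1},\Omega\setminus\Sigma_k),
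\end{equation}
over all $\Sigma_k\subset\Omega$ with $\Sigma_0=\Sigma_{6S}=(-L,0]$.

A \emph{profile} is a function $p:\Omega\to[0,1]$, and $p(\Sigma)=\sum_{x\in\Sigma}p(x)$. Say that the stages $k+1,\dots,k'$ \emph{carry $p$ to $p'$ with loss $\kappa$} if their terms in \eqref{eq:mincut} always add up to at least $p(\Sigma_k)-p'(\Sigma_{k'})-\kappa$. If $I,I'$ are linked, then $\mathbf 1_I$ is carried to $\mathbf 1_{I'}$ without loss. The relation is preserved by convex combinations. Every set is linked to itself.

\emph{Mixing stages.} Let $p,p'$ take values in $[\gamma,1-\gamma]$. Suppose that they agree outside an interval $J$ lying at least $\beta$ inside the active interval, and that $F(y)=\sum_{x\le y}(p-p')(x)$ satisfies $|F|\le\delta\le\gamma\beta/4$. We claim that the two mixing stages of a slab carry $p$ to $p'$ with loss $4\delta$.

Write $\nabla c(x)=c(x)-c(x-1)$. Let $\chi_0$ equal $1$ on $J$ and fall linearly to $0$ over a distance $\beta$. Put $c=(F+\delta)\chi_0\ge0$ and $\tilde p=p-\nabla c$. Then $\|\tilde p-p'\|_1\le4\delta$ and $\|\tilde p-p'\|_\infty\le2\delta/\beta$. Let $\chi$ be piecewise linear, equal to $0$ at even and $1$ at odd multiples of $\beta$. The function $p''=p-\nabla(\chi c)$ is within $2\delta/\beta$ of $(1-\chi)p+\chi\tilde p$, so it is a profile.

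The current $\chi c$ is non-negative and vanishes at the walls of the first mixing stage. So the monotone coupling of $p$ and $p''$ moves mass to the right within blocks. It is a fractional bipartite matching, hence a convex combination of matchings. In the same way $(1-\chi)c$ takes $p''$ to $\tilde p$ in the second stage. This proves the claim.

\emph{Main stages.} Fix a macroscopic $\delta_0$. We claim that w.h.p.\ every subinterval $J$ of the active interval contains two linked pairs whose average $(p,p')$ has the following properties.
\begin{enumerate}[(1)]
\item The partial sums of $p-\frac12$ over $J$ are at most $\delta_0$ in absolute value.
\item The current $\sum_{x\le y}(p-p')(x)$ lies in $[0,2\tau]$. It is within $3\delta_0$ of $\ell/2$ when $y\in J$ is further than $7\tau$ from the ends of $J$.
\end{enumerate}

Restrict the main stage to $J$. By the Bruhat decomposition it equals $U_1wU_2$, with $U_1,U_2$ invertible upper triangular and $w$ a permutation. Its submatrix with columns $\le x$ and rows $>y$ has rank $\#\{x'\le x:w(x')>y\}$. By the bound on the speed, $|w(x)-x|\le2\tau$, and further than $5\tau$ from the ends of $J$ the permutation is determined by $r_{\tau'}$.

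So, by Lemma \ref{lem:lln}, away from the ends of $J$ the pairs $(x,w(x)-x)/n$ equidistribute according to Lebesgue measure times a deterministic law $\nu$. This law is symmetric, because $\Phi^{-1}$ has the law of $\Phi$ and has the permutation $w^{-1}$. Decreasing $\delta_0$, we may assume that $\delta_0/n$ is not an atom of $\nu$. Then the sets
\[
I^-=\{x:w(x)-x>\delta_0\},\qquad I^+=\{x:w(x)-x\ge-\delta_0\}
\]
have asymptotic densities which add up to one. Within $5\tau$ of the ends of $J$, replace them by evenly spaced sets of the same densities. This gives (1).

For $I=I^\pm$, let $I'$ be the set of last non-zero positions of the vectors in the span of the columns $I$. Then $I,I'$ are linked, and $|I'\cap(y,\infty)|$ is the rank of these columns on the rows $>y$. This rank lies between $|I\cap(y,\infty)|$ and $|I\cap(y,\infty)|+r_{\tau'}(y,y)$. It is also at least $\#\{x\in I:w(x)>y\}$, since the principal minors of $U_2$ are non-zero. For $y$ as in (2), at most $\delta_0$ sites outside $I$ cross $y$ to the right under $w$, and at most $\delta_0$ sites of $I$ cross it to the left. As $r_{\tau'}(y,y)=\ell/2+o(n)$, (2) follows.

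By block triangularity, a linked pair in $J$ stays linked when the same subset of $\Omega\setminus J$ is added to both sets.

\emph{The flow.} The currents just built are inaccurate near the ends of $J$. We spread this error out by averaging over translations. Let $s=\lfloor\sqrt S\rfloor$, $L'=L-2s\ell$ and $a_i=(L'-|i-S|\ell)_+$ for $0\le i\le2S$. Let $\sigma_i$ equal $\frac12$ on $(-a_i,a_i]$. Let it equal $1$ on $(-L',-a_i]$ if $i\le S$, and $1$ on $(a_i,L']$ if $i\ge S$. Elsewhere it is $0$. Except within $\ell$ of $\pm a_i$, the current from $\sigma_i$ to $\sigma_{i+1}$ is $\ell/2$ on $(-a_i,a_i]$ and zero outside.

For $0\le z<s\ell$, translate $\sigma_i$ by $z$. On $J=z+(-a_i,a_i]$, replace it by the profiles $p,p'$ constructed for slab $i$, with $\delta_0=\tau/s$. Average over $z$ and call the results $p_i,p_i'$. Let $\bar\sigma_i$ be the average of the translates of $\sigma_i$. The main stage of slab $i$ carries $p_i$ to $p_i'$ without loss.

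A given $y$ is within $7\tau$ of an end of $J$ for at most a fraction $C/s$ of the values of $z$. Hence the partial sums of $p_i-\bar\sigma_i$ and of $p_i'-\bar\sigma_{i+1}$ are at most $C\tau/s$. Set $p_{2S}=\bar\sigma_{2S}$. Then $p_i'$ and $p_{i+1}$ agree outside an interval lying at least $\beta$ inside the active interval of slab $i$.

Finally replace every profile $p$ by $(1-2\gamma)p+\gamma$, with $\gamma=C/s$ for a large $C$. The main stages still have no loss, and the mixing stages of each slab have loss at most $C\tau/s$. The left cell has $p_0$-mass at least $L-3s\ell$ and no $p_{2S}$-mass. So w.h.p.\ \eqref{eq:mincut} is at least
\[
(1-2\gamma)(L-3s\ell)-CS\tau/s\ge(1-C/\sqrt S)L .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:cut}}\label{sec:cut}
For $\theta<\theta_*$ the corner block of side $n/2$ has a rank deficiency of order $n$. This survives the addition of a matrix of rank $o(n)$, or of $\Xi_{k_n}$, and it gives all the lower bounds. The upper bound in (c) is Lemma \ref{lem:cols}. Now let $\theta>\theta_*$.

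(a) The two diagonal blocks of side $n/2$ are independent. By Lemma \ref{lem:cols} they are asymptotically uniform in total variation. Given them, the corner block has mean entropy deficit at most $D_n(\theta n)=o(n^2)$. Apply Lemma \ref{lem:T} to it conditionally.

(b) Let $b=\delta n$ and $r=b/2$, with $\delta$ so small that $\theta n\ge\theta_*(n+r)$. We show that $d_{TV}(M_n(t)+\Xi_{2b},\pi)\to0$ uniformly over $t\ge\theta n$. The distance is non-increasing in the rank of the perturbation, so a diagonal argument then provides $k_n$.

Let $\cH_y\subset\F^{y-1}$ be the set of values of row $y$ whose probability, given the earlier rows, exceeds $q^{b-(y-1)}$. Then $|\cH_y|\le q^{y-1-b}$. Call $y\le n$ \emph{bad} if $\cH_y$ contains at least a fraction $n^{-2}$ of the space $Z_y$ of \eqref{eq:Z}.

Let $B$ be the submatrix of $M_{n+r}(t)$ with rows $>n$ and columns $<y$. Its rows lie in $Z_y$. If $y$ is bad, then for some $z\in Z_y$ we have $z+\alpha B\in\cH_y$ for at least a fraction $n^{-2}$ of the vectors $\alpha\in\F^r$. These vectors include $r-l$ independent ones, where $l=\lceil2\log n\rceil$. So $B$ is specified by $z$, a basis of $\F^r$, $r-l$ elements of $\cH_y$ and $l$ further vectors. Thus, if some $y$ is bad, $M_{n+r}(t)$ lies in a fixed set of uniform measure at most
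\[
n\,q^{\,n+r^2-(r-l)b}=q^{-b^2/4+O(n\log n)}.
\]
Since $D_{n+r}(t)=o(n^2)$, this event has probability $o(1)$. Row $y$ is uniform on $Z_y$, so w.h.p.\ no row $y$ lies in $\cH_y$.

Replace the first row which does, and all later rows, by uniform rows. This changes $M_n(t)$ with probability $o(1)$. Given the past, each row now has density at most $q^b+1$ with respect to the uniform law. Adding $\Xi_{2b}$ adds to row $y$ an independent uniform combination of the rows of $U$, restricted to the columns $<y$. By \eqref{eq:hash}, applied row by row, the sum is within $2nq^{-b/2}$ of $\pi$.\qed

\begin{thebibliography}{99}
\bibitem{AHR} O. Angel, A. Holroyd and D. Romik, \emph{The oriented swap process}, Ann. Probab. 37 (2009).
\bibitem{BAC} D. Belkin, J. Allen and B. K. Clark, \emph{Absence of censoring inequalities in random quantum circuits}, arXiv:2502.15995.
\bibitem{BKP} B. Bertini, P. Kos and T. Prosen, \emph{Exact correlation functions for dual-unitary lattice models in $1+1$ dimensions}, Phys. Rev. Lett. 123 (2019).
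\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a, \emph{Information-theoretic thresholds from the cavity method}, Adv. Math. 333 (2018).
\bibitem{CP} D. Coppersmith and I. Pak, \emph{Random walk on upper triangular matrices mixes rapidly}, Probab. Theory Related Fields 117 (2000), 407--417.
\bibitem{GLM} S. Ganguly, E. Lubetzky and F. Martinelli, \emph{Cutoff for the East process}, Comm. Math. Phys. 335 (2015).
\bibitem{GM} S. Ganguly and F. Martinelli, \emph{Upper triangular matrix walk: Cutoff for finitely many columns}, arXiv:1612.08741.
\bibitem{HHS} J. Hermon, X. Huang and J. Salez, \emph{Cutoff for random walks on nilpotent groups}, arXiv:2610.35561.
\bibitem{Hol} A. Holroyd, \emph{Some circumstances where extra updates can delay mixing}, J. Stat. Phys. 145 (2011).
\bibitem{ILL} R. Impagliazzo, L. Levin and M. Luby, \emph{Pseudo-random generation from one-way functions}, Proc. STOC (1989).
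\bibitem{Mar} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986).
\bibitem{Mon} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. 19 (2008).
\bibitem{NRVH} A. Nahum, J. Ruhman, S. Vijay and J. Haah, \emph{Quantum entanglement growth under random unitary dynamics}, Phys. Rev. X 7 (2017).
\bibitem{NS} E. Nestoridi and A. Sly, \emph{The random walk on upper triangular matrices over $\Z/m\Z$}, arXiv:2012.08731.
\bibitem{PS} Y. Peres and A. Sly, \emph{Mixing of the upper triangular matrix walk}, Probab. Theory Related Fields 156 (2013), 581--591.
\bibitem{PW} Y. Peres and P. Winkler, \emph{Can extra updates delay mixing?}, Comm. Math. Phys. 323 (2013).
\bibitem{Sch} A. Schrijver, \emph{Matroids and linking systems}, J. Combin. Theory Ser. B 26 (1979), 349--369.
\bibitem{Stong} R. Stong, \emph{Random walks on the groups of upper triangular matrices}, Ann. Probab. 23 (1995), 1939--1949.
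\end{thebibliography}
\end{document}
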